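\documentclass[leqno,12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}

\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\ap}{Ap}

\begin{document}

\title{A cube-root criterion for Wilf's conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Consider a numerical semigroup $S$ of multiplicity $m$ and conductor $c$, with
set of minimal generators $P$, and let $L$ be the part of $S$ below $c$. Wilf's
conjecture predicts that $|P||L|\ge c$. Eliahou proved this for $|P|\ge m/3$. We
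prove it for $|P|\ge m/5$, and also for $|P|\ge 1+\sqrt[3]{10m}$. Svoray has
recently shown that the conjecture has at most finitely many counterexamples; by
our theorem, none of them lies in these ranges. It follows that the conjecture
holds for $m\le 25$ and for $|L|\le 15$. We also prove that every numerical
semigroup satisfies $|P||L|\ge c\ln 2$.
\end{abstract}

\begin{quote}
\textit{Keywords and phrases.} Numerical semigroup; Ap\'ery set; downset;
shadow; Macaulay's theorem.
\end{quote}

\section{Introduction}\label{section intro}

We write $\N=\{0,1,2,\dots\}$, and $[a,b[$ for the set of integers $z$ with
$a\le z<b$. A \emph{numerical semigroup} is a cofinite submonoid $S$ of
$(\N,+)$. We leave aside the trivial case $S=\N$. The least positive element $m$
of $S$ is its \emph{multiplicity}, and the least integer $c$ with
$c+\N\subseteq S$ is its \emph{conductor}. A positive element of $S$ is
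\emph{primitive} if it is not the sum of two positive elements of $S$. The
primitive elements form the minimal generating set $P$ of $S$, and $|P|$ is
called the \emph{embedding dimension}. Finally, we put $L=S\cap[0,c[$ and
$W(S)=|P||L|-c$.

\smallskip
Wilf's conjecture, which originates in a question raised in 1978~\cite{W}, is
the statement that
\begin{equation}\label{wilf}
W(S)\ge 0
\end{equation}
for all $S$. It is known for $|P|\le 3$~\cite{FGH}, for $c\le 3m$~\cite{E1}, for
$|L|\le 12$~\cite{EM} and, by computer, for $m\le 19$~\cite{BGOW,KS} and for
$|\N\setminus S|\le 100$~\cite{DEF}. We refer to~\cite{D} for a survey.

One line of work compares $|P|$ with $m$. Sammartano~\cite{Sa} settled the case
$|P|\ge m/2$, and Eliahou~\cite{E2} the case $|P|\ge m/3$. Eliahou later reached
$|P|\ge m/4$ under the assumption that $m$ divides $c$~\cite{E3}. Moscariello and
Sammartano~\cite{MS} treated the case $\lceil m/|P|\rceil=r$ when $m$ has no
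small prime factor and exceeds a bound of order $r^4$. Their hypotheses were
refined in~\cite{CN,CMM}, where the bound still has order $r^4$.
Spirito~\cite{Sp} allowed $m$ to be quadratic in $|P|$, provided that $|P|$ is
large and the second generator exceeds $(c+m)/3$. Here we allow $m$ to be cubic
in $|P|$, with no side condition.

\begin{theorem}\label{thm main}
Wilf's conjecture holds for every numerical semigroup such that
$$
|P|\ \ge\ \min\big(m/5,\ 1+\sqrt[3]{10m}\,\big).
$$
\end{theorem}

For $m=1000$, for instance, $23$ generators now suffice, where~\cite{E2}
requires $334$.

The strongest general result to date is due to Svoray~\cite{Sv}. He proves that
\eqref{wilf} holds for $|P|=4$, and that it fails for at most finitely many
numerical semigroups. His bounds on the possible exceptions, among them
$c/m<2^{10^{127}}$, are far too large for an enumeration. They do not decide,
for example, whether $|P|\ge m/4$ implies~\eqref{wilf}. Theorem~\ref{thm main}
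neither follows from his finiteness theorem nor implies it, and the full
conjecture remains open. What our theorem adds is that there is no exception at
all in the stated range. Our second result limits how badly an exception outside
that range could fail.

\begin{theorem}\label{thm log}
Every numerical semigroup satisfies $|P||L|\ge m+(c-m)\ln 2$. In particular,
$|P||L|>0.69\,c$.
\end{theorem}

The best earlier explicit bound on $|L|/c$ in terms of $|P|$ alone that we know
of is $2/(|P|^2-|P|+2)$, due to Hellus, Rechenauer and Waldi
(see~\cite[\S1]{Sv}).

\smallskip
Several of our tools are borrowed. Representing the Ap\'ery set by a downset of
monomials, and summing along its coordinate lines, goes back to Zhai~\cite{Z}.
The exact form of that summation, Proposition~\ref{prop count} below, is
in~\cite[Lemma 2.6]{Sv}. The depth function and the pairing of complementary
divisors come from~\cite{E2}, and the use of Macaulay's theorem in this problem
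from~\cite{E1}. The step we believe to be new is a rounding argument
(Theorem~\ref{thm formula}). It writes $W(S)$ as a sum of integers, one for each
Ap\'ery element, in which sums of at most two generators never contribute
negatively.

\subsection{Contents}

Section~\ref{section depth} attaches to $S$ a downset $T$ of monomials, carrying
two functions, the depth and the offset. Section~\ref{section formula} expresses
$W(S)$ as a boundary term plus a sum of surpluses, and bounds the surpluses from
below. The combinatorial properties of $T$ that control the boundary term are
collected in Section~\ref{section properties}. We prove Theorem~\ref{thm main}
in Section~\ref{section main} and Theorem~\ref{thm log} in
Section~\ref{section general}.

\section{The depth $\delta$ and the offset $v$}\label{section depth}

From now on we fix a numerical semigroup $S$, and we write
$$
P=\{m,p_1,\dots,p_d\},\qquad d=|P|-1,\qquad q=\lceil c/m\rceil .
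$$
The \emph{Ap\'ery set} $\ap(S)=\{s\in S\mid s-m\notin S\}$ consists of the least
elements of $S$ in the $m$ classes mod $m$. All of them are smaller than $c+m$.

\subsection{The associated downset}

Let $y=x_1^{y_1}\cdots x_d^{y_d}$ be a monomial in commuting variables
$x_1,\dots,x_d$. Its \emph{degree} is $|y|=\sum_i y_i$ and its \emph{weight} is
$\wt(y)=\sum_i y_ip_i$. Every Ap\'ery element is the weight of some monomial. We
order monomials first by degree and then lexicographically.

\begin{definition}
For each $s\in\ap(S)$, select the least monomial of weight $s$. We denote by $T$
the set of the $m$ selected monomials.
\end{definition}

\begin{lemma}[\cite{Z}]
The set $T$ contains $1,x_1,\dots,x_d$, and it is a \emph{downset}: every
divisor of a member of $T$ belongs to $T$.
\end{lemma}

\begin{proof}
The integers $0,p_1,\dots,p_d$ lie in $\ap(S)$, and each is the weight of only
one monomial. Let $y=zz'\in T$. If $\wt(z)-m$ were in $S$, then so would be
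$\wt(y)-m$. Hence $\wt(z)\in\ap(S)$. If a monomial $z''<z$ had the same weight
as $z$, then $z''z'<y$ would have the same weight as $y$. Hence $z\in T$.
\end{proof}

When $y$ and $yx_i$ both lie in $T$, we call $yx_i$ a \emph{child} of $y$.

\subsection{Two functions on $T$}

\begin{definition}
Let $y\in T$. Its \emph{depth} $\delta(y)\in\Z$ and its \emph{offset} $v(y)$ are
determined by
\begin{equation}\label{def depth}
\delta(y)=\frac{c-\wt(y)}{m}+v(y),\qquad 0\le v(y)<1 .
\end{equation}
\end{definition}

\begin{lemma}\label{lem depth}
The following statements hold.
\begin{enumerate}
\item[(i)] The map $y\mapsto m\,v(y)$ is a bijection from $T$ to $[0,m[$.
\item[(ii)] We have $\delta\ge0$, $\delta(1)=q$ and $|L|=\sum_{y\in T}\delta(y)$.
\item[(iii)] If $z$ is a child of $y$, then $\delta(y)\ge\delta(z)+1$. In
particular, $|y|\le q$ for all $y\in T$.
\end{enumerate}
\end{lemma}

\begin{proof}
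The integer $m\,v(y)$ is the remainder of $\wt(y)-c$ mod $m$, which gives (i).
Since $\wt(y)<c+m$, we have $\delta(y)\ge0$. The elements of $L$ congruent to
$\wt(y)$ are the $\wt(y)+im$ with $0\le i<\delta(y)$, which gives (ii). Finally,
$\delta(y)=\lceil (c-\wt(y))/m\rceil$ and $p_i>m$ for all $i$, which gives
(iii).
\end{proof}

\section{A formula for $W(S)$}\label{section formula}

\subsection{Boundary and surplus}

\begin{notation}
For $y\in T$, we set
$$
u(y)=\sum_{i\,:\,yx_i\in T}(y_i+1),\qquad
b(y)=\sum_{i\,:\,yx_i\notin T}(y_i+1).
$$
Thus $u(y)+b(y)=d+|y|$. As in~\cite{Sv}, we call $b(y)$ the \emph{boundary
weight} of $y$. We write $T_k$ for the set of members of $T$ of degree $k$.
\end{notation}

In sums involving $y_i$ and $y/x_i$, the terms with $y_i=0$ are omitted.
Substituting $z=y/x_i$, we get
\begin{equation}\label{double count}
\sum_{y\in T_k}\sum_i y_i\,\varphi(y/x_i)=\sum_{z\in T_{k-1}}u(z)\varphi(z)
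\end{equation}
for every $k\ge1$ and every real function $\varphi$ on $T$.

\begin{definition}
For $y\in T$, we set $V(y)=\sum_i y_i\,v(y/x_i)$ and
$$
\sigma(y)=\delta(y)+\sum_i y_i\big(\delta(y/x_i)-\delta(y)\big),\qquad
\eps(y)=\big\lfloor V(y)-(|y|-2)v(y)\big\rfloor .
$$
We call $\eps(y)$ the \emph{surplus} of $y$.
\end{definition}

\begin{proposition}\label{prop count}
We have $|P||L|=\sum_{y\in T}b(y)\delta(y)+\sum_{y\in T}\sigma(y)$.
\end{proposition}

\begin{proof}
By \eqref{double count},
$$
\sum_{y\in T}\sigma(y)=\sum_{y\in T}\big(1+u(y)-|y|\big)\delta(y)
=\sum_{y\in T}\big(d+1-b(y)\big)\delta(y).
$$
Now apply Lemma~\ref{lem depth}(ii).
\end{proof}

\begin{theorem}\label{thm formula}
We have
$$
W(S)=\sum_{y\in T}b(y)\delta(y)+\sum_{y\in T}\eps(y).
$$
\end{theorem}

\begin{proof}
If $x_i$ divides $y$, then \eqref{def depth} gives
\begin{equation}\label{step}
\delta(y/x_i)-\delta(y)=p_i/m+v(y/x_i)-v(y).
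\end{equation}
Inserting \eqref{def depth} and \eqref{step} in the definition of $\sigma(y)$,
we find
\begin{equation}\label{sigma}
\sigma(y)=c/m+V(y)-(|y|-1)v(y).
\end{equation}
As $\sigma(y)$ is an integer, it follows that
$$
\eps(y)=\big\lfloor\sigma(y)-(c/m-v(y))\big\rfloor
=\sigma(y)-\lceil c/m-v(y)\rceil .
$$
By Lemma~\ref{lem depth}(i) and Hermite's identity,
$$
\sum_{y\in T}\lceil c/m-v(y)\rceil=\sum_{j=0}^{m-1}\lceil (c-j)/m\rceil=c .
$$
Hence $\sum_y\eps(y)=\sum_y\sigma(y)-c$, and Proposition~\ref{prop count}
finishes the proof.
\end{proof}

\begin{example}
Let $S=(14\N+22\N+23\N)\cup(56+\N)$, a semigroup studied in~\cite{EF}. Then
$c=56$, $|P|=7$ and $|L|=13$. With $p_1=22$ and $p_2=23$, the downset $T$
consists of $x_3,\dots,x_6$ and the ten monomials of degree at most $3$ in
$x_1,x_2$. One finds $\sum b\delta=36$. The three monomials of degree $2$ have
surplus $1$, the four of degree $3$ have surplus $-1$, and the others have
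surplus $0$. This agrees with $W(S)=35$.
\end{example}

\begin{notation}
For $k\ge1$, let $f_k=|T_k|$. Let $s_k$ be the number of members of $T_{k-1}$
having a child, and let $b_k$ be the sum of their boundary weights. Let $a_k$ be
the largest number of children of a member of $T_{k-1}$, with $a_k=0$ if
$f_k=0$.
\end{notation}

Taking $\varphi=1$ in \eqref{double count} gives $\sum_{z\in T_{k-1}}u(z)=kf_k$.
Therefore
\begin{equation}\label{bk}
b_k=(d+k-1)s_k-kf_k\ \ge\ 0 .
\end{equation}
A monomial with a child has depth at least $1$. So Theorem~\ref{thm formula}
yields
\begin{equation}\label{basic}
W(S)\ \ge\ \sum_{k\ge2}b_k+\sum_{y\in T}\eps(y).
\end{equation}

\subsection{Surpluses in low degree}

Since $V(y)\ge0$ and $0\le v(y)<1$, we have
\begin{equation}\label{trivial}
\eps(y)\ge0\ \text{ if }|y|\le2,\qquad\eps(y)\ge2-|y|\ \text{ if }|y|\ge3 .
\end{equation}
This already proves Wilf's conjecture when every Ap\'ery element is a sum of at
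most two generators. In degree $3$, we can say more.

\begin{lemma}\label{lem cubic}
We have $\sum_{y\in T_3}\eps(y)\ge-\min(f_3,\,m/2)$.
\end{lemma}

\begin{proof}
By \eqref{trivial}, it suffices to show that at most $m/2$ members of $T_3$ have
negative surplus. Let $y$ be one of them, and put $j=m\,v(y)$ and
$\rho=qm-c\in[0,m[$. Then $0\le mV(y)<j$. By \eqref{sigma}, we have
$mV(y)=2j+\rho-\ell m$ for some integer $\ell$, and these inequalities force
$\ell\in\{1,2\}$. If $\ell=1$, then $(m-\rho)/2\le j<m-\rho$, which leaves at
most $(m-\rho)/2$ values of $j$. If $\ell=2$, then $m-\rho/2\le j<m$, which
leaves at most $\rho/2$ values. As $j$ determines $y$, the lemma follows.
\end{proof}

\subsection{Surpluses in high degree}

The bound \eqref{trivial} is wasteful for large $|y|$, because a large offset at
$y$ raises the surpluses of the children of $y$. The next result takes this into
account.

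\begin{proposition}\label{prop high}
We have
$$
\sum_{|y|\ge4}\eps(y)\ \ge\ -2f_4-\Big(4f_5-\frac{s_5}{2}\Big)
-\sum_{k\ge6}\frac{k(a_k+1)}{k-1+a_k}\,f_k .
$$
\end{proposition}

\begin{proof}
For $|y|\ge5$, we use $\eps(y)\ge V(y)-(|y|-2)v(y)-1$. By \eqref{double count},
we have $\sum_{|y|\ge5}V(y)=\sum_{|y|\ge4}u(y)v(y)$. Hence
\begin{equation}\label{split}
\sum_{|y|\ge4}\eps(y)\ \ge\ \sum_{y\in T_4}\big(\eps(y)+u(y)v(y)\big)
-\sum_{r\ge5}\sum_{y\in T_r}\Big(1+\big(r-2-u(y)\big)v(y)\Big).
\end{equation}

In the sum over $T_4$, every term is at least $-2$. If $y$ has a child, its term
is at least $-3/2$: either $v(y)\le1/2$ and $\eps(y)\ge-1$, or else
$u(y)v(y)\ge1/2$. So that sum is at least $-2f_4+s_5/2$.

Now let $y\in T_r$ with $r\ge5$. Both $u(y)$ and $r-2$ are at most $r+a_{r+1}$,
whence
$$
1+\big(r-2-u(y)\big)v(y)\ \le\ r-1-\min\big(u(y),r-2\big)
\ \le\ r-1-\frac{r-2}{r+a_{r+1}}\,u(y).
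$$
The sum of the right-hand side over $T_r$ is
$$
(r-1)f_r-\frac{(r-2)(r+1)}{r+a_{r+1}}\,f_{r+1}.
$$
Summing over $r\ge5$, we find that $f_5$ has coefficient $4$, while for $k\ge6$
the coefficient of $f_k$ is
$$
k-1-\frac{k(k-3)}{k-1+a_k}=\frac{(k-1)(a_k+1)+2}{k-1+a_k}.
$$
If $f_k>0$, then $a_k\ge1$, and the last numerator is at most $k(a_k+1)$.
\end{proof}

\section{Properties of $T$}\label{section properties}

\subsection{Shadows}

Given $k\ge1$, each integer $f\ge1$ has a unique expansion
$f=\binom{n_k}{k}+\dots+\binom{n_j}{j}$ with $n_k>\dots>n_j\ge j\ge1$. Put
$$
\partial_k(f)=\binom{n_k-1}{k-1}+\dots+\binom{n_j-1}{j-1},
$$
and $\partial_k(0)=0$. The function $\partial_k$ is nondecreasing. We use
Macaulay's theorem~\cite{M} both in its original form and in its version for
real binomial coefficients (see~\cite{BFS} or~\cite{E1}).

\begin{theorem}[Macaulay]\label{thm macaulay}
Let $F$ be a nonempty finite set of monomials of degree $k\ge1$, and let
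$\partial F$ be the set of their divisors of degree $k-1$. Then
$|\partial F|\ge\partial_k(|F|)$. Moreover, if $|F|=\binom{t+k-1}{k}$ with
$t\ge1$ real, then $|\partial F|\ge\binom{t+k-2}{k-1}$.
\end{theorem}

For $F=T_k$, we have $|\partial F|=s_k$. Thus
\begin{equation}\label{exact shadow}
f_{k-1}\ \ge\ s_k\ \ge\ \partial_k(f_k).
\end{equation}

\begin{notation}
If $f_k>0$, we let $t_k\ge1$ be the real number with $f_k=\binom{t_k+k-1}{k}$.
\end{notation}

\begin{proposition}\label{prop tk}
Let $k\ge1$ with $f_k>0$, and let $t=t_k$. Then $t\le d$ and
$$
b_k\ge(d-t)s_k,\qquad s_k\ge\frac{kf_k}{t+k-1},\qquad
\binom{t+k}{k}\le m,\qquad ka_k<m .
$$
\end{proposition}

\begin{proof}
The second inequality is the last assertion of Theorem~\ref{thm macaulay}, and
the first follows from it by \eqref{bk}. The same theorem shows that
$t_k\le t_{k-1}\le\dots\le t_1=d$. Hence
$$
m\ \ge\ 1+f_1+\dots+f_k\ \ge\ \sum_{r=0}^{k}\binom{t+r-1}{r}=\binom{t+k}{k}.
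$$
Lastly, if $y\in T_{k-1}$ has $a_k$ children, then each divisor of $y$ has at
least $a_k$ children. So $f_r\ge a_k$ for $1\le r\le k$, whence $m>ka_k$.
\end{proof}

\subsection{Complementary divisors}

\begin{lemma}\label{lem divisors}
If a monomial $y\in T\setminus\{1\}$ has $N$ divisors, then
$|L|\ge1+N(q-1)/2$.
\end{lemma}

\begin{proof}
Let $z$ divide $y$. By \eqref{def depth},
$$
\delta(z)+\delta(y/z)\ \ge\ \big(2c-\wt(y)\big)/m\ >\ c/m-1\ >\ q-2 .
$$
So $\delta(z)+\delta(y/z)\ge q-1$. For $z\in\{1,y\}$, this sum is at least
$\delta(1)=q$. Adding over all $z$ gives $2|L|\ge N(q-1)+2$.
\end{proof}

\subsection{An extremal configuration}

\begin{lemma}\label{lem ten}
If $f_3=10$ and $s_3=6$, then $m\ge28$.
\end{lemma}

\begin{proof}
View the six monomials of $\partial T_3$ as the edges of a graph on the
variables, with $\lambda$ loops and $6-\lambda$ true edges. A member of $T_3$
corresponds to a loop, or to a loop with a true edge attached to it, or to a
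triangle. For $\lambda=0,1,2,3$, the number of such configurations is at most
$$
0+0+4,\qquad1+5+2,\qquad2+5+1,\qquad3+6+1,
$$
respectively. For $\lambda\ge4$, it is at most $\lambda+2(6-\lambda)\le8$. Hence
$\lambda=3$, and the three true edges join the three looped vertices. After
renumbering, $T$ therefore contains all monomials of degree at most $3$ in
$x_1,x_2,x_3$.

Let $A=\{0,p_1,p_2,p_3\}$. By the above, a sum of three elements of $A$
determines its summands up to order, even when it is only known mod $m$.
Consider the $4$ elements of $A$, together with the $24$ expressions
$\alpha+\beta-\gamma$, where $\gamma\in A$ and $\{\alpha,\beta\}$ is a
two-element multiset in $A\setminus\{\gamma\}$. We claim that they are pairwise
incongruent mod $m$. Indeed, if
$\alpha+\beta-\gamma\equiv\alpha'+\beta'-\gamma'$, then the multisets
$\{\alpha,\beta,\gamma'\}$ and $\{\alpha',\beta',\gamma\}$ coincide. This forces
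$\gamma=\gamma'$, and then $\{\alpha,\beta\}=\{\alpha',\beta'\}$. If
$\alpha+\beta-\gamma\equiv\alpha'$ with $\alpha'\in A$, then
$\{\alpha,\beta\}=\{\alpha',\gamma\}$, which is absurd. Thus $m\ge28$.
\end{proof}

\section{Proof of the main theorem}\label{section main}

\subsection{A reduction}

The hypothesis of Theorem~\ref{thm main} reads
$$
m\ \le\ \max\big(5(d+1),\ d^3/10\big).
$$
This maximum equals $5(d+1)$ for $d\le7$, and $d^3/10$ for $d\ge8$.

Wilf's conjecture holds for $d\le2$ by~\cite{FGH}, and for $d=3$
by~\cite[Theorem A(3)]{Sv}. Since the case $m\le19$ is settled
in~\cite{BGOW,KS}, the preprint~\cite{Sv} is only needed here for
$(d,m)=(3,20)$. It remains to treat the cases $d\ge8$ and $4\le d\le7$.

\subsection{Proof in case $d\ge8$}

In this case $m\le d^3/10$. By \eqref{basic}, \eqref{trivial},
Lemma~\ref{lem cubic} and Proposition~\ref{prop high}, we have $W(S)\ge0$ as
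soon as
\begin{gather*}
b_3\ge\min(f_3,m/2),\qquad b_4\ge2f_4,\qquad b_5\ge4f_5-s_5/2,\\
b_k\ge\frac{k(a_k+1)}{k-1+a_k}\,f_k\quad\text{for all }k\ge6 .
\end{gather*}
We check these inequalities one degree $k$ at a time, using
Proposition~\ref{prop tk} throughout. We may assume $f_k>0$, and we write
$t=t_k$.

\medskip
\noindent
\fbox{\textbf{Degree $3$.}} If $t\le(3d-2)/4$, then
$b_3\ge3(d-t)f_3/(t+2)\ge f_3$.

Assume $t>(3d-2)/4$, so that $t>2d/3$. From
$(t+1)^3\le6\binom{t+3}{3}\le0.6\,d^3$, we get $t\le0.85\,d-1$. The function
$t\mapsto(d-t)t(t+1)$ is decreasing for $t\ge2d/3$. Since $s_3\ge t(t+1)/2$, we
obtain
$$
2b_3\ \ge\ (d-t)t(t+1)\ \ge\ (0.15\,d+1)(0.85\,d-1)(0.85\,d)
\ \ge\ 0.108\,d^3\ \ge\ m .
$$

\medskip
\noindent
\fbox{\textbf{Degree $4$.}} As $b_4\ge4(d-t)f_4/(t+3)$, it suffices to have
$t\le(2d-3)/3$. A larger value of $t$ would give
$$
m\ \ge\ \binom{t+4}{4}\ >\ \frac{d(2d+3)(d+3)(2d+9)}{486}
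\ >\ \frac{(4d+36)\,d^3}{486}\ >\ \frac{d^3}{10},
$$
contrary to our hypothesis.

\medskip
\noindent
\fbox{\textbf{Degree $5$.}} As $b_5+s_5/2\ge5(d-t+1/2)f_5/(t+4)$, it suffices to
have $t\le\theta$, where $\theta=(10d-27)/18$. This will follow from
$\binom{\theta+5}{5}>d^3/10$. For $d=8$, the left-hand side exceeds $53$ and the
right-hand side equals $51.2$. By convexity, the logarithmic derivative of
$\binom{\theta+5}{5}$ with respect to $d$ satisfies
$$
\frac59\sum_{i=1}^{5}\frac1{\theta+i}\ \ge\ \frac59\cdot\frac5{\theta+3}
=\frac{50}{10d+27}\ \ge\ \frac3d .
$$
So the inequality persists for all $d\ge8$.

\medskip
\noindent
\fbox{\textbf{Degree $k\ge6$.}} Write $a=a_k$. It suffices to prove that
\begin{equation}\label{goal}
\frac{d-t}{t+k-1}\ \ge\ \frac{a+1}{k-1+a}.
\end{equation}
The right-hand side increases with $a$, and $a\le d$. Replacing $a$ by $d$ and
clearing denominators, we see that \eqref{goal} is implied by
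\begin{equation}\label{goal2}
(t+1)(k+2d)\ \le\ (d+1)^2 .
\end{equation}

\smallskip
$\bullet$ Assume $t\le2$ and $a\le d-3$. Then \eqref{goal} holds, because
$$
\frac{d-t}{t+k-1}\ \ge\ \frac{d-2}{k+1}\ \ge\ \frac{d-2}{k+d-4}
\ \ge\ \frac{a+1}{k-1+a}.
$$

\smallskip
$\bullet$ Assume $t\le2$ and $a\ge d-2$. Then $a\ge3d/4$, so $k<m/a\le2d^2/15$.
Hence $(t+1)(k+2d)\le0.4\,d^2+6d\le(d+1)^2$, which is \eqref{goal2}.

\smallskip
$\bullet$ Assume $t>2$. For real $x\ge2$, the logarithmic derivative of
$\binom{x+k}{k}$ is at least
$\sum_{i=1}^{6}\frac1{x+i}\ge\frac6{x+3.5}\ge\frac3{x+1}$. Integrating from $2$
to $t$, we get
$$
m\ \ge\ \binom{t+k}{k}\ \ge\ \binom{k+2}{2}\Big(\frac{t+1}{3}\Big)^3 .
$$
This has two consequences. First, $k^2<2m\le d^3/5$, so that $k<d^2/6$. Second,
\begin{equation}\label{cube}
\big((t+1)(k+2d)\big)^3\le54\,m\,\psi(k),\qquad\text{where }\
\psi(k)=\frac{(k+2d)^3}{(k+1)(k+2)} .
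\end{equation}
We claim that $\psi(k)\le\psi(6)=(d+3)^3/7$. The logarithmic derivative of
$\psi$ is at most $\frac3{k+2d}-\frac2{k+2}$, so $\psi$ decreases for
$6\le k\le4d-6$. If $k>4d-6$, then $k\ge3d$, whence
$\psi(k)\le(5/3)^3k<d^2\le(d+3)^3/7$. This proves the claim.

For $d\ge8$, we have
$$
\frac{(d+1)^2}{d(d+3)}=1-\frac{d-1}{d(d+3)}\ \ge\ \frac{81}{88},
\qquad\text{and}\qquad\Big(\frac{81}{88}\Big)^3>0.779>\frac{27}{35}.
$$
So \eqref{cube} gives
$\big((t+1)(k+2d)\big)^3\le\frac{27}{35}\,d^3(d+3)^3\le(d+1)^6$, which is
\eqref{goal2}.

\medskip
This settles the case $d\ge8$.

\subsection{Proof in case $4\le d\le7$}

In this case $m\le5(d+1)$. As $f_1=d$, we have
\begin{equation}\label{budget}
f_2+f_3+f_4\ \le\ 4(d+1).
\end{equation}
We suppose that $W(S)<0$ and seek a contradiction. Then $(d+1)|L|<c\le qm$, and
so $|L|<5q$. We begin by disposing of the degrees beyond $4$.

\begin{lemma}\label{lem tail}
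Under these assumptions, $\sum_{k\ge5}b_k+\sum_{|y|\ge5}\eps(y)\ge0$.
\end{lemma}

\begin{proof}
Let $y\in T$ with $|y|\ge5$. Then $q\ge5$ by Lemma~\ref{lem depth}(iii). If $y$
had at least $12$ divisors, Lemma~\ref{lem divisors} would give
$|L|\ge6q-5\ge5q$. So $y$ has at most $11$ divisors. Hence $y$ is either a pure
power $x_i^k$ or of the form $x_i^4x_j$ with $j\ne i$.

For $k\ge5$, division by the variable of largest exponent is therefore injective
on $T_k$. Thus $s_k\ge f_k$, and $b_k\ge(d-1)f_k\ge3f_k$ by \eqref{bk}. It now
suffices to split the members of $T$ of degree at least $5$ into groups, each of
average surplus at least $-3$.

For each $i$ such that $x_i^6\in T$, we form the group $x_i^5,\dots,x_i^K$,
where $K\ge6$ is maximal with $x_i^K\in T$. We have
$$
\eps(x_i^k)\ \ge\ k\,v(x_i^{k-1})-(k-2)\,v(x_i^k)-1 .
$$
In the sum of these inequalities over $5\le k\le K$, the only offset with a
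negative coefficient is $v(x_i^K)$. So the total surplus of the group is at
least $-(K-2)-(K-4)\ge-3(K-4)$. All remaining monomials have degree $5$, and
hence surplus at least $-3$ by \eqref{trivial}.
\end{proof}

By \eqref{bk}, \eqref{basic}, \eqref{trivial} and Lemma~\ref{lem tail}, we have
$W(S)\ge g_2+g_3+g_4$, where
$$
g_2=(d+1)s_2-2f_2,\qquad g_3=(d+2)s_3-4f_3,\qquad g_4=(d+3)s_4-6f_4 .
$$
Note that $g_2=b_2\ge0$. We shall show that $g_2+g_3+g_4\ge0$, using
\eqref{exact shadow}, \eqref{budget} and the following values.

\begin{center}
\small
\setlength{\tabcolsep}{4.5pt}
\begin{tabular}{|c||*{16}{c|}}
\hline
$f$ & 1&2&3&4&5&6&7&8&9&10&11&12&13&14&15&16\\
\hline\hline
$\partial_2(f)$ & 1&2&2&3&3&3&4&4&4&4&5&5&5&5&5&6\\
\hline
$\partial_3(f)$ & 1&2&3&3&4&5&5&6&6&6&7&8&8&9&9&9\\
\hline
$\partial_4(f)$ & 1&2&3&4&4&5&6&7&7&8&9&9&10&10&10&11\\
\hline
\end{tabular}
\end{center}

\noindent
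Moreover, $\partial_3(f)=10$ for $17\le f\le20$, while $\partial_3(21)=11$ and
$\partial_3(22)=12$.

\medskip
\noindent
\fbox{\textbf{Case $d=6,7$.}} Here $f_2+f_3+f_4\le32$. Since $22+12>32$, we have
$f_3\le21$, and so $s_3\ge f_3/2$. Since $16+11+7>32$, we have $f_4\le15$, and
so $s_4\ge2f_4/3$. Hence $g_3\ge0$ and $g_4\ge0$.

\medskip
\noindent
\fbox{\textbf{Case $d=5$.}} Here $f_2+f_3+f_4\le24$. Since $16+9>24$, we have
$f_3\le15$, and so $7s_3\ge4f_3$. Since $11+9+6>24$, we have $f_4\le10$, and so
$8s_4\ge6f_4$. Again $g_3\ge0$ and $g_4\ge0$.

\medskip
\noindent
\fbox{\textbf{Case $d=4$.}} Here $f_2+f_3+f_4\le20$. Since $13+8>20$ and
$9+7+5>20$, we have $f_3\le12$ and $f_4\le8$. Since $m\le25$,
Lemma~\ref{lem ten} shows that $s_3\ge7$ if $f_3=10$. With this, the table
gives:
\begin{itemize}
\item $g_2\ge2$ if $1\le f_2\le9$;
\item $g_3\ge2$ if $1\le f_3\le8$, \ $g_3\ge0$ if $f_3\in\{9,10,12\}$, \ and
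$g_3\ge-2$ if $f_3=11$;
\item $g_4\ge-2$ if $f_4\in\{5,6\}$, \ and $g_4\ge0$ otherwise.
\end{itemize}
If $g_3<0$, then $f_3=11$. Thus $7\le f_2\le9$ and $f_4\le2$, and
$g_2+g_3+g_4\ge2-2+0=0$.

If $g_3\ge0$ and $g_4<0$, then $f_4\ge5$ and $g_4\ge-2$. Either $1\le f_3\le8$,
and then $g_3\ge2$. Or $f_3\ge9$, and then $1\le f_2\le6$, so that $g_2\ge2$. In
both cases $g_2+g_3+g_4\ge0$.

\medskip
We have reached $W(S)\ge0$ for each $d$, a contradiction. The proof of
Theorem~\ref{thm main} is complete. \hfill$\Box$

\subsection{Two consequences}

\begin{corollary}
Every numerical semigroup of multiplicity $m\le25$ satisfies Wilf's conjecture.
\end{corollary}

\begin{proof}
The case $|P|\le4$ is covered by~\cite{FGH,Sv}. Otherwise $|P|\ge5\ge m/5$.
\end{proof}

The next statement lowers the thresholds of~\cite{MS,CN,CMM} from order $r^4$ to
order $r^{3/2}$, and removes their arithmetic hypotheses.

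\begin{corollary}
Let $r>0$. If $|P|\ge m/r$ and $m\ge r(\sqrt{10r}+2)$, then $W(S)\ge0$.
\end{corollary}

\begin{proof}
We have $d+1\ge m/r\ge\sqrt{10r}+2$, so $(d-1)^2\ge10r$. Hence
$d^3\ge(d+1)(d-1)^2\ge10r(d+1)\ge10m$.
\end{proof}

\section{A bound for all numerical semigroups}\label{section general}

In this section, we drop the boundary term from Proposition~\ref{prop count}
altogether and estimate each $\sigma(y)$ directly.

\begin{lemma}\label{lem ratio}
Let $y\in T$ and $j=m\,v(y)$. Then $\sigma(y)\ge(c+j)/(m+j)$.
\end{lemma}

\begin{proof}
Let $x_i$ divide $y$, and put $\Delta=\delta(y/x_i)-\delta(y)$. Then
$\Delta\ge1$ by Lemma~\ref{lem depth}(iii). So \eqref{step} gives
$(1+v(y))\Delta\ge\Delta+v(y)\ge p_i/m$. Consequently,
$$
(1+v(y))\,\sigma(y)\ \ge\ \delta(y)+\wt(y)/m=c/m+v(y),
$$
which is the stated inequality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm log}]
By Proposition~\ref{prop count} and Lemmas~\ref{lem depth}(i)
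and~\ref{lem ratio},
$$
|P||L|\ \ge\ \sum_{j=0}^{m-1}\frac{c+j}{m+j}
=m+(c-m)\sum_{j=0}^{m-1}\frac1{m+j}.
$$
We have $c\ge m$, and the last sum is at least $\int_m^{2m}dx/x=\ln2$.
\end{proof}

\begin{corollary}
Every numerical semigroup with $|L|\le15$ satisfies Wilf's conjecture.
\end{corollary}

\begin{proof}
Suppose $W(S)<0$. Then $c>3m$ by~\cite{E1}, and $m>5|P|$ by
Theorem~\ref{thm main}. By Lemma~\ref{lem ratio}, each integer $\sigma(y)$
exceeds $2$. So $|P||L|\ge3m>15|P|$ by Proposition~\ref{prop count}.
\end{proof}

The order of magnitude $d^3$ in Theorem~\ref{thm main} is where our argument
stops. Once $m$ is near $d^3/6$, Macaulay's theorem no longer prevents $T$ from
containing almost all monomials of degree $3$. The boundary term would then be
too small to make up for the loss $m/2$ in Lemma~\ref{lem cubic}. This singles
out the following case.

\begin{question}
Does $W(S)\ge0$ hold whenever every Ap\'ery element of $S$ is a sum of at most
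three primitive elements?
\end{question}

\begin{thebibliography}{99}

\bibitem{BFS} A. Bj\"orner, P. Frankl and R. Stanley, The number of faces of
balanced Cohen--Macaulay complexes and a generalized Macaulay theorem,
Combinatorica 7 (1987) 23--34.

\bibitem{BGOW} W. Bruns, P. A. Garc\'ia-S\'anchez, C. O'Neill and D. Wilburne,
Wilf's conjecture in fixed multiplicity, Internat. J. Algebra Comput. 30 (2020)
861--882.

\bibitem{CMM} T. Chatterjee, S. Mandal and Mohan, Wilf's conjecture revisited:
Ap\'ery-set criteria and further sufficient conditions, preprint (2026),
arXiv:2612.02495.

\bibitem{CN} T. Chatterjee and P. Narula, A note on Wilf's conjecture, Semigroup
Forum 113 (2026) 387--396.

\bibitem{D} M. Delgado, Conjecture of Wilf: a survey, in: Numerical Semigroups,
Springer INdAM Ser. 40, Springer, 2020, 39--62.

\bibitem{DEF} M. Delgado, S. Eliahou and J. Fromentin, A verification of Wilf's
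conjecture up to genus 100, J. Algebra 664 (2025) 150--163.

\bibitem{E1} S. Eliahou, Wilf's conjecture and Macaulay's theorem, J. Eur. Math.
Soc. 20 (2018) 2105--2129.

\bibitem{E2} S. Eliahou, A graph-theoretic approach to Wilf's conjecture,
Electron. J. Combin. 27(2) (2020) \#P2.15.

\bibitem{E3} S. Eliahou, Divsets, numerical semigroups and Wilf's conjecture,
hal-04234167.

\bibitem{EF} S. Eliahou and J. Fromentin, Near-misses in Wilf's conjecture,
Semigroup Forum 98 (2019) 285--298.

\bibitem{EM} S. Eliahou and D. Mar\'in-Arag\'on, On numerical semigroups with at
most 12 left elements, Comm. Algebra 49 (2021) 2402--2422.

\bibitem{FGH} R. Fr\"oberg, C. Gottlieb and R. H\"aggkvist, On numerical
semigroups, Semigroup Forum 35 (1987) 63--83.

\bibitem{KS} J. Kliem and C. Stump, A new face iterator for polyhedra and for
more general finite locally branched lattices, Discrete Comput. Geom. 67 (2022)
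1147--1173.

\bibitem{M} F. S. Macaulay, Some properties of enumeration in the theory of
modular systems, Proc. London Math. Soc. 26 (1927) 531--555.

\bibitem{MS} A. Moscariello and A. Sammartano, On a conjecture by Wilf about the
Frobenius number, Math. Z. 280 (2015) 47--53.

\bibitem{Sa} A. Sammartano, Numerical semigroups with large embedding dimension
satisfy Wilf's conjecture, Semigroup Forum 85 (2012) 439--447.

\bibitem{Sp} D. Spirito, Wilf's conjecture for numerical semigroups with large
second generator, J. Algebra Appl. 20 (2021) 2150197.

\bibitem{Sv} Y. Svoray, A proof of Wilf's conjecture and its equality case for
(almost) every numerical semigroup, preprint (2026), arXiv:2612.15621.

\bibitem{W} H. S. Wilf, A circle-of-lights algorithm for the ``money-changing
problem'', Amer. Math. Monthly 85 (1978) 562--565.

\bibitem{Z} A. Zhai, An asymptotic result concerning a question of Wilf,
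preprint (2011), arXiv:1111.2779.

\end{thebibliography}

\end{document}
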